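\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Stability of heat kernels of stable-like random walks on nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider symmetric jump processes on a finitely generated nilpotent group whose jump kernels are comparable to a sum of power laws carried by the powers of the generators. We prove that any two of their heat kernels agree, at all times and all pairs of points, up to the factor $\exp(C\log\varrho/\log\log\varrho)$, where $\varrho$ measures the distance in units of time. Thus the comparability principle that Kassmann, Kim and Kumagai conjectured in Euclidean space holds on nilpotent groups with an arbitrarily small loss in the exponent. Some loss is necessary on every nilpotent group which is not virtually abelian. In general it cannot be traded for a change of time, as in Aronson's bounds: on free nilpotent groups, an arbitrarily small change of one jump rate can produce an incomparable Green function.
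\end{abstract}

\section{Introduction}

Let $\Gamma$ be an infinite nilpotent group generated by $s_1,\dots,s_m$, and let $\alpha_1,\dots,\alpha_m\in(0,2)$. We study the operators
$$
 \cL\varphi(x)=\sum_{y\in\Gamma}\big(\varphi(y)-\varphi(x)\big)J(x,y),\qquad x\in\Gamma,
$$
whose jump kernels are modelled on the finite symmetric measure
$$
 \mu=\sum_{i=1}^m\sum_{n\in\Z}f_i(n)\,\delta_{s_i^n},\qquad f_i(n)=(1+|n|)^{-1-\alpha_i}.
$$
The heat kernel of $\cL$ with respect to the counting measure is denoted by $p(t,x,y)$. We want to determine how $p$ depends on $J$ away from the diagonal. The only hypothesis on $J$ is the following one.

\begin{itemize}
\item[\textbf{(A)}] The kernel $J$ is symmetric and, for a constant $\Lambda\geq1$,
$$
 \Lambda^{-1}\mu(x^{-1}y)\leq J(x,y)\leq\Lambda\,\mu(x^{-1}y),\qquad x,y\in\Gamma .
$$
\end{itemize}

\noindent
In particular, $J$ need not be invariant under translations. Distances are measured by the quasi-norm of Saloff-Coste and Zheng \cite{SZ}. For a word in the letters $s_i^{\pm1}$, let $k_i$ be the number of occurrences of $s_i^{\pm1}$. Then $\|g\|$ is the least value of $\max_ik_i^{\alpha_i}$ over all words representing $g$. In time $t$ the process typically covers a distance of order $t$.

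We can now state our main estimate.

\begin{thm}\label{T1}
Let $J$ and $\widetilde J$ satisfy (A), and let $p$ and $\widetilde p$ be their heat kernels. There exists a constant $C$ such that for all $t>0$ and $x,y\in\Gamma$,
\begin{equation}\label{main}
 \left|\log\frac{\widetilde p(t,x,y)}{p(t,x,y)}\right|\leq C\,\frac{\log\varrho}{\log\log\varrho},
 \qquad \varrho=16+\frac{\|x^{-1}y\|}{t}.
\end{equation}
In particular, for every $\eps>0$ we have $C(\eps)^{-1}\varrho^{-\eps}p\leq\widetilde p\leq C(\eps)\varrho^{\eps}p$.
\end{thm}

For $t\geq1$, the kernel decays at most polynomially in $\varrho$ (Lemma \ref{L:poly}). Hence \eqref{main} says that its rate of decay, along any sequence of points and times, is the same for all $J$ satisfying (A).

Our proof starts from the separation of small and large jumps, which goes back to Meyer \cite{Mey}. On a non-commutative group a single cut-off does not suffice, because a large jump magnifies, by conjugation, the small fluctuations that precede it. We therefore call a jump large if it is large relative to the time interval left between the large jumps already selected. This produces a random binary tree of jumps. Each leaf of the tree costs a fixed power of the threshold in the definition of ``large''. The key point, Proposition \ref{P:sets}, is that a threshold at which the total cost is negligible can be found by the pigeonhole principle.

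Stability of heat kernel bounds under bounded perturbations is a classical subject, which begins with Aronson \cite{Ar}. For finitely supported walks on groups of polynomial growth it follows from \cite{HSC}. For jump kernels comparable to a function of the distance we refer to \cite{BL,CK,MSC,CKW}. Singular kernels are more difficult, and there Davies' method may lose a fixed part of the exponent, as in \cite{Xu}. Kassmann, Kim and Kumagai \cite{KKK} proved comparability of heat kernels for jumps along the coordinate axes of $\R^d$, and they conjectured it for all non-degenerate stable L\'evy measures on $\R^d$.

On nilpotent groups, the return probabilities of the walk driven by $\mu$ were found in \cite{SZ}. Their stability is a case of a theorem of Pittet and Saloff-Coste \cite{PSC}. Chen, Kumagai, Saloff-Coste, Wang and Zheng obtained near-diagonal estimates and H\"older regularity for a larger class of convolution walks \cite{CKSWZ1}, as well as local limit theorems \cite{CKSWZ2}; see also \cite{SCZh1,SCZh2}. The kernel estimates in these papers concern the range $\|x^{-1}y\|\leq Ct$. As far as we know, the comparison problem of \cite{KKK} has remained open on non-abelian nilpotent groups outside this range. This is the problem treated here; we make no claim about the conjecture in $\R^d$ itself.

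Our second result shows that the loss in \eqref{main} cannot be absorbed into a change of time. We write $G(x,y)=\int_0^\infty p(t,x,y)\,dt$ for the Green function.

\begin{thm}\label{T2}
Let $\Gamma$ be a free nilpotent group of class at least $2$ on $s_1,\dots,s_m$, where $m\geq3$, and put $\beta=\sum_{i=3}^m1/\alpha_i$. Let $\kappa>1$, $J(x,y)=\mu(x^{-1}y)$ and $\widetilde J(x,y)=\widetilde\mu(x^{-1}y)$, where $\widetilde\mu$ is obtained from $\mu$ by replacing $f_1$ with $\kappa f_1$.
\begin{itemize}
\item[(1)] If $\beta>1$, then there exists $\delta>0$ such that for every $A\geq1$,
$$
 \sup_{t\geq1,\ g\in\Gamma}\ \frac{\widetilde p(t,e,g)}{e^{\delta t}\,\sup_{s\leq At}p(s,e,g)}=\infty .
$$
\item[(2)] If $\beta>2$, then $\sup_{g\in\Gamma}\widetilde G(e,g)/G(e,g)=\infty$.
\end{itemize}
\end{thm}

Part (1) covers all exponents if $m\geq4$, and part (2) covers all exponents if $m\geq6$. The exponential order in (1) is optimal, since $\widetilde\mu\leq\kappa\mu$ gives $\widetilde p(t,e,g)\leq e^{Ct}p(\kappa t,e,g)$. It follows from (1) that the class (A) has no estimate of Aronson's type
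$$
 c\,\Phi(ct,x,y)\leq p(t,x,y)\leq C\,\Phi(Ct,x,y),\qquad t>0,
$$
with a profile $\Phi$ common to the whole class, even if the constants may depend on $J$.

At equal times, comparability fails for all choices of generators and exponents.

\begin{thm}\label{T3}
Suppose that $\Gamma$ is not virtually abelian, and let $J(x,y)=\mu(x^{-1}y)$. Then $\sup_g\mu^{*(n+1)}(g)/\mu^{*n}(g)=\infty$ for every $n\geq1$ (with $0/0=0$), and
$$
 \sup_{g\in\Gamma}\frac{p(t,e,g)}{p(s,e,g)}=\infty,\qquad 0<s<t .
$$
\end{thm}

Taking $\widetilde J=2J$, we see that the right-hand side of \eqref{main} cannot be replaced by a constant, even for $t=1$. If $\Gamma$ is abelian and the kernels are translation invariant, then it can be for $t\geq1$. Indeed, the process is then the image of $m$ independent walks on $\Z$, to which \cite{BL} applies. The first assertion of Theorem \ref{T3} says that no convolution power of $\mu$ has an analogue of the direct jump property $\nu*\nu\leq C\nu$, which governs small-time estimates in $\R^d$ \cite{KS}. Theorems \ref{T2} and \ref{T3} are proved by iterating the single big jump principle (see \cite{FKZ}) along lacunary staircase paths.

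Finally, we record the consequence of Theorem \ref{T1} for potential kernels.

\begin{cor}\label{C:Green}
Let $J$ and $\widetilde J$ satisfy (A), and suppose that $G$ is finite. Then for $x,y\in\Gamma$,
$$
 \left|\log\frac{\widetilde G(x,y)}{G(x,y)}\right|\leq C\,\frac{\log\varrho}{\log\log\varrho},\qquad \varrho=16+\|x^{-1}y\| .
$$
\end{cor}

We do not know whether the rate $\log\varrho/\log\log\varrho$ is optimal. Nor do we know whether bounds of Aronson's type are stable on the three-dimensional Heisenberg group, which Theorem \ref{T2} does not cover.

In Sections \ref{S:prel}--\ref{S:stab}, positive constants $c,C,M$ may change from line to line and depend on nothing but $\Gamma$, $(s_i)$, $(\alpha_i)$ and $\Lambda$. Further parameters are shown in brackets. The total mass of a measure $\eta$ is $|\eta|$, and the cardinality of a set $F$ is $|F|$.

\section{Preliminaries}\label{S:prel}

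Let $Q(R)=\{g\in\Gamma:\|g\|\leq R\}$. By the definition of the quasi-norm,
$$
 \|g^{-1}\|=\|g\|,\qquad \|s_i^n\|\leq|n|^{\alpha_i},\qquad Q(R)Q(R)\subset Q(4R),
$$
and $Q(R)=\{e\}$ for $R<1$. We take the following two facts from \cite[Theorems 2.10 and 3.2]{SZ}; see also \cite[Section 2.2]{CKSWZ1}.

\begin{lem}\label{L:geom}
There exist $D>0$ and $N\in\mathbb N$ such that
\begin{equation}\label{vol}
 cR^D\leq|Q(R)|\leq CR^D,\qquad R\geq1,
\end{equation}
and such that every $g\in\Gamma$ can be written as
\begin{equation}\label{word}
 g=s_{i_1}^{n_1}\cdots s_{i_N}^{n_N},\qquad |n_l|^{\alpha_{i_l}}\leq C\|g\| .
\end{equation}
\end{lem}

The lower bound in \eqref{vol} obviously holds for $R<1$ as well. For $R>0$, let $d_R(g)$ be the least value of $\sum_ik_iR^{-1/\alpha_i}$ over all words representing $g$. This function is symmetric and subadditive. Since $\alpha_i<2$, we have
\begin{equation}\label{balls}
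 Q(R)\subset\{d_R\leq m\},\qquad \{d_R\leq L\}\subset Q(L^2R)\quad\text{for }L\geq1 .
\end{equation}
From $d_R(s_i^n)\leq|n|R^{-1/\alpha_i}$ and $\|s_i^n\|\leq|n|^{\alpha_i}$ we get
\begin{equation}\label{tail}
 \sum_{g}\big(1\wedge d_R(g)^2\big)\mu(g)\leq\frac CR,\qquad \mu\big(\Gamma\setminus Q(R)\big)\leq\frac CR,\qquad R>0 .
\end{equation}

From now until the end of Section \ref{S:stab} we assume (A). We put
$$
 \cE(\varphi)=\tfrac12\sum_{y,z}(\varphi(y)-\varphi(z))^2J(y,z).
$$
The next lemma is a pseudo-Poincar\'e inequality of the kind used in \cite{SZ,CKSWZ1}.

\begin{lem}\label{L:PP}
There exists $C_*\geq1$ such that for $R\geq1$, $g\in Q(R)$, $x\in\Gamma$ and every function $\varphi$,
\begin{equation}\label{PP}
 \sum_{y\in xQ(R)}(\varphi(yg)-\varphi(y))^2\leq CR\sum_{y,z\in xQ(C_*R)}(\varphi(y)-\varphi(z))^2J(y,z).
\end{equation}
The same inequality holds with both sums taken over $\Gamma$. Furthermore,
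\begin{equation}\label{Nash}
 \|\varphi\|_2^{2+2/D}\leq C\,\cE(\varphi)\,\|\varphi\|_1^{2/D},\qquad\varphi\in\ell^1(\Gamma).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{word} and telescoping, it is enough to treat $g=s^n$, where $s=s_i^{\pm1}$ and $1\leq n^{\alpha_i}\leq CR$, with $y$ ranging over $xQ(CR)$. We have
$$
 (\varphi(ys^n)-\varphi(y))^2\leq\frac2n\sum_{j=1}^n\Big[(\varphi(ys^j)-\varphi(y))^2+(\varphi(ys^n)-\varphi(ys^j))^2\Big].
$$
Moreover, $1/n\leq Cn^{\alpha_i}f_i(j)$ for $0\leq j\leq n$. Summing over $y$ and using (A), we obtain \eqref{PP} and its global version.

Let $\varphi_R(y)$ be the average of $\varphi(yg)$ over $g\in Q(R)$. For every $R>0$ we have $\|\varphi-\varphi_R\|_2^2\leq CR\,\cE(\varphi)$ and $\|\varphi_R\|_2^2\leq CR^{-D}\|\varphi\|_1^2$. Optimization in $R$ gives \eqref{Nash}.
\end{proof}

Let $(X_t,\PP^x)$ be the Markov chain generated by $\cL$. Its jump rates are bounded, so $e^{t\cL}\geq e^{-Ct}e^{tJ}$ entrywise, and
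\begin{equation}\label{shift}
 p(t+s,x,y)\geq e^{-Cs}p(t,x,y),\qquad s,t\geq0 .
\end{equation}
The \emph{size} of a jump from $y$ to $z\neq y$ is $\|y^{-1}z\|$. For $0<R\leq\infty$ we define the truncated kernel
$$
 q_R(t,x,y)=\PP^x\big(X_t=y,\ \text{no jump in }(0,t)\text{ has size greater than }R\big).
$$
In particular, $q_\infty=p$.

We shall use the iterated L\'evy system formula in the following form. Let $0=t_0<t_1<\dots<t_{n+1}=t$, and let $R_0,\dots,R_n\in(0,\infty]$, possibly depending on these times. Consider the $n$-tuples of jumps which occur at times in $dt_1,\dots,dt_n$, lead from $y_l$ to $z_l$, and are such that no jump in $(t_l,t_{l+1})$ has size greater than $R_l$. Their expected number on the event $\{X_t=y_{n+1}\}$ is
\begin{equation}\label{LS}
 q_{R_0}(t_1,x,y_1)\prod_{l=1}^nJ(y_l,z_l)\,q_{R_l}(t_{l+1}-t_l,z_l,y_{l+1})\ dt_1\cdots dt_n .
\end{equation}

\section{Heat kernel and truncated kernel}\label{S:bounds}

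In this section we show that the truncated kernel of one operator is dominated by the heat kernel of another, with a constant which is polynomial in the relative level of truncation.

\begin{lem}\label{L:upper}
For $x,y\in\Gamma$ and $0<t\leq R$ we have
$$
 p(t,x,y)\leq Ct^{-D},\qquad q_R(t,x,y)\leq Ct^{-D}e^{-d_R(x^{-1}y)} .
$$
\end{lem}

\begin{proof}
We use the Davies-type bound of Carlen, Kusuoka and Stroock \cite[Theorem 3.25]{CKS}. Suppose that the form $\cE'$ of a symmetric jump kernel $J'$ satisfies
$$
 \|\varphi\|_2^{2+2/D}\leq C\big(\cE'(\varphi)+\delta\|\varphi\|_2^2\big)\|\varphi\|_1^{2/D}.
$$
Then for every finitely supported $\psi$, the heat kernel of $J'$ is at most
$$
 Ct^{-D}\exp\big(C(\delta+\Theta)t-|\psi(x)-\psi(y)|\big),\qquad
 \Theta=\sup_{z}\sum_{w}\big(e^{|\psi(z)-\psi(w)|}-1\big)^2J'(z,w).
$$
By \eqref{Nash}, the choice $J'=J$, $\delta=0$, $\psi=0$ gives the first estimate.

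Now let $J'(z,w)=J(z,w)\one_{Q(R)}(z^{-1}w)$. The heat kernel of $J'$ dominates $q_R$. By \eqref{Nash} and \eqref{tail} we may take $\delta=C/R$. For $\psi(z)=(d_R(x^{-1}y)-d_R(x^{-1}z))_+$, formulas \eqref{balls} and \eqref{tail} give $\Theta\leq C/R$. The second estimate follows.
\end{proof}

For convolution walks, the next bound is due to \cite{CKSWZ1}. For general $J$ we adapt the logarithmic method of Nash \cite{Nash}.

\begin{lem}\label{L:near}
If $t\geq1$ and $\|x^{-1}y\|\leq t$, then $p(t,x,y)\geq ct^{-D}$.
\end{lem}

\begin{proof}
Let $I=[t/4,3t/4]$ and $u_s(z)=t^Dp(s,x,z)$ for $s\in I$, so that $u_s\leq C$. By \eqref{tail}, $\sum_zq_t(s,x,z)\geq c$. By Lemma \ref{L:upper}, \eqref{vol} and \eqref{balls}, the part of this sum with $d_t(x^{-1}z)>L$ is at most $Ce^{-L/2}$. Hence there is a constant $A\geq4$ such that $B=xQ(At)$ satisfies $\sum_{z\in B}u_s(z)\geq ct^D$. Consequently, for some $c_1>0$,
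\begin{equation}\label{good}
 |\{z\in B:u_s(z)\geq c_1\}|\geq c_1|B|,\qquad s\in I .
\end{equation}

Put $R=4C_*At$ and $\phi(z)=1\wedge(m+1-d_R(x^{-1}z))_+$. Then $\phi=1$ on $xQ(R)$, and the support of $\phi$ has at most $Ct^D$ points. By \eqref{tail}, $\cE(\phi)\leq Ct^{D-1}$. Let $0<\delta<\min\{1/2,c_1/4\}$, $U=u_s+\delta$ and $w_s=\log U$. By the symmetry of $J$,
$$
 \frac d{ds}\sum_z\phi(z)^2w_s(z)=\frac12\sum_{z,z'}\left[\phi(z)^2\frac{U(z')}{U(z)}+\phi(z')^2\frac{U(z)}{U(z')}-\phi(z)^2-\phi(z')^2\right]J(z,z').
$$
The expression in square brackets is always at least $-(\phi(z)-\phi(z'))^2$. If $\phi(z)=\phi(z')=1$, then it equals $2\cosh(w_s(z)-w_s(z'))-2$, which is at least $(w_s(z)-w_s(z'))^2$. Since $|w_s|\leq C\log(1/\delta)$, integration over $I$ gives
$$
 \int_I\sum_{z,z'\in xQ(R)}(w_s(z)-w_s(z'))^2J(z,z')\,ds\leq Ct^D\log\frac1\delta .
$$
We now sum \eqref{PP}, with radius $4At$, over $g\in Q(4At)$ and get
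$$
 \int_I\sum_{z,z'\in B}(w_s(z)-w_s(z'))^2\,ds\leq Ct^{2D+1}\log\frac1\delta .
$$
If $u_s(z)\geq c_1$ and $u_s(z')\leq\delta$, then $w_s(z)-w_s(z')\geq\log(c_1/2\delta)$. Thus \eqref{good} yields
$$
 \int_I|\{z\in B:u_s(z)\leq\delta\}|\,ds\leq Ct^{D+1}\frac{\log(1/\delta)}{\log^2(c_1/2\delta)}\leq\frac t8\,|Q(t)|,
$$
provided that $\delta$ is a sufficiently small constant.

The same estimate holds with $y$ in place of $x$, and $xQ(t)\subset xQ(At)\cap yQ(At)$. Therefore both $p(s,x,z)$ and $p(t-s,y,z)$ exceed $\delta t^{-D}$ on at least half of the set $I\times xQ(t)$ of pairs $(s,z)$. It remains to average the identity $p(t,x,y)=\sum_zp(s,x,z)p(t-s,y,z)$ over $s\in I$.
\end{proof}

\begin{lem}\label{L:poly}
There exists $M\geq1$ such that
$$
 p(t,x,y)\geq c\,t^{-D}(t/R)^M,\qquad t>0,\quad R\geq\max\{1,t,\|x^{-1}y\|\} .
$$
\end{lem}

\begin{proof}
Put $g=x^{-1}y$, $k=2N$ and $\sigma=t/(2k+2)$. If $\sigma<1$, then \eqref{word} gives $p(t,x,y)\geq ct^NJ^N(x,y)\geq ct^NR^{-M}$. This suffices if $M\geq N+D$.

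Let $\sigma\geq1$ and
$$
 \nu=\frac1{2\Lambda}\sum_{i=1}^m\ \sum_{|n|>t^{1/\alpha_i}}f_i(n)\delta_{s_i^n}.
$$
Then $t|\nu|\leq C$, and the kernel $J(x,y)-\nu(x^{-1}y)$ satisfies (A) with the constant $2\Lambda$. We expand $p$ in the perturbation series around the heat kernel of this jump kernel. All terms of the series are non-negative. We keep the term of order $k$ and, in it, only those times for which all $k+1$ increments are at least $\sigma$. Lemma \ref{L:near} then gives
\begin{equation}\label{series}
 p(t,x,y)\geq c\,\big(u*(t\nu*u)^{*k}\big)(g),\qquad u=t^{-D}\one_{Q(\sigma)} .
\end{equation}
We split each factor in \eqref{word} as $s_i^n=s_i^{n+n'}s_i^{-n'}$, where $|n'|=\lceil3t^{1/\alpha_i}\rceil$ and $nn'\geq0$. In this way $g$ becomes a product of $k$ factors of the form
$$
 b=s_i^n,\qquad 3t^{1/\alpha_i}\leq|n|\leq CR^{1/\alpha_i}.
$$
Let $\tau=\sigma/16$. We claim that for each such $b$, each $h\in\Gamma$ and each $\varphi\geq0$,
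\begin{equation}\label{step}
 \min_{hbQ(\tau)}\varphi*t\nu*u\geq c\,(t/R)^{D+1+1/\alpha_i}\min_{hQ(\tau)}\varphi .
\end{equation}
Since $u=t^{-D}$ on $Q(\tau)$, the lemma follows from \eqref{series} after $k$ applications of \eqref{step}.

To prove the claim, put $E=Q(\tau)\cap bQ(\tau)b^{-1}$. The map $(a,a')\mapsto aba'b^{-1}$ sends $Q(\tau/4)\times Q(\tau/4)$ into $Q(CR)$. Hence one of its fibres has at least $ct^{2D}R^{-D}$ elements. Distinct elements of a fibre have distinct first coordinates $a_1,a_2$, and $a_2^{-1}a_1\in E$. Thus $|E|\geq ct^{2D}R^{-D}$.

If $a\in E$, $z\in Q(\tau)$ and $|j|\leq\tau^{1/\alpha_i}$, then
$$
 (ha\,bs_i^j)^{-1}hbz=s_i^{-j}(b^{-1}a^{-1}b)z\in Q(\sigma).
$$
Also, $|n+j|>t^{1/\alpha_i}$ and $f_i(n+j)\geq cR^{-1-1/\alpha_i}$. Summing over $a$ and $j$, we obtain
$$
 (\varphi*t\nu*u)(hbz)\geq c\,|E|\,t^{1/\alpha_i}\cdot tR^{-1-1/\alpha_i}\cdot t^{-D}\min_{hQ(\tau)}\varphi,
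$$
which implies \eqref{step}.
\end{proof}

We keep this value of $M$ from now on.

\begin{cor}\label{C:leaf}
If $J$ and $\widetilde J$ satisfy (A), then
$$
 \widetilde q_{Kt}(t,x,y)\leq CK^Mp(t,x,y),\qquad K\geq1,\quad t>0,\quad x,y\in\Gamma .
$$
\end{cor}

\begin{proof}
If $Kt<1$, then no jump is allowed and $t<1$. In this case $\widetilde q_{Kt}(t,x,y)\leq\one_{\{x=y\}}\leq Cp(t,x,y)$. Otherwise put $L=1\vee d_{Kt}(x^{-1}y)$. By \eqref{balls}, Lemma \ref{L:poly} applies with $R=L^2Kt$ and gives $p(t,x,y)\geq ct^{-D}(L^2K)^{-M}$. On the other hand, $\widetilde q_{Kt}(t,x,y)\leq Ct^{-D}e^{-L}$ by Lemma \ref{L:upper}.
\end{proof}

\section{Stability}\label{S:stab}

We fix $t>0$ and the starting point $x$. We write $\PP$ and $\widetilde\PP$ for the laws of the chains with kernels $J$ and $\widetilde J$ on the time interval $[0,t]$. No constant below depends on $t$ or $x$.

The \emph{gaps} of a set of jumps are the intervals into which the times of these jumps divide $(0,t)$. A sequence $\xi_1,\dots,\xi_n$ of distinct jumps, not necessarily in chronological order, is \emph{admissible} with thresholds $L_1,\dots,L_n$ if for each $l$,
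$$
 \text{size of }\xi_l>L_l\,|I_l| .
$$
Here $I_l$ is the gap of $\{\xi_1,\dots,\xi_{l-1}\}$ which contains the time of $\xi_l$. A set of jumps is \emph{$K$-admissible} if it can be enumerated as an admissible sequence with all thresholds equal to $K$. This property depends only on the times and sizes of the jumps in the set.

Selecting additional jumps can only shorten the gaps. Hence a union of $K$-admissible sets is $K$-admissible, and there is a largest such set, which we call $\cC_K$. It decreases as $K$ increases. By maximality,
\begin{equation}\label{max}
 \text{no gap $I$ of $\cC_K$ contains a jump of size greater than $K|I|$.}
\end{equation}

\begin{lem}\label{L:tree}
There exists $C_0\geq1$ with the following property. Let $K_1,\dots,K_r>0$ be distinct, and let $k_1,\dots,k_r$ be non-negative integers with sum $n$. Then the probability that there is an admissible sequence of $n$ jumps in which the threshold $K_j$ occurs $k_j$ times, $j=1,\dots,r$, is at most
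$$
 (C_0r)^n\prod_{j=1}^rK_j^{-k_j}.
$$
\end{lem}

\begin{proof}
An admissible sequence defines a binary tree. The root is $\xi_1$, and its interval is $(0,t)$. Suppose that a vertex has interval $(a,b)$ and occurs at time $s$. Its children are then the first terms of the sequence occurring in $(a,s)$ and in $(s,b)$, if there are any, and these two intervals are assigned to them. Thus the interval of $\xi_l$ is exactly $I_l$. We label each vertex with its threshold. There are at most $4^nr^n$ labelled trees.

Fix a labelled tree, and let $L_v$ be the label of the vertex $v$. The interval $I_v$ is determined by the times of the ancestors of $v$. By \eqref{LS} with all $R_l=\infty$, and by \eqref{tail}, the expected number of realizations of this tree is at most
$$
 \int\prod_v\frac{C}{L_v|I_v|}\,\one_{I_v}(t_v)\,dt_v=\prod_v\frac C{L_v}.
$$
Here we integrate first over the times of the leaves and then proceed towards the root.
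\end{proof}

\begin{lem}\label{L:transfer}
There exists $C_1\geq1$ such that for $K\geq1$, $n\geq1$ and $F\subset\Gamma$,
$$
 \widetilde\PP\big(X_t\in F,\ |\cC_K|<n\big)\leq(C_1K^M)^n\,\EE\big[2^{|\cC_K|};\,X_t\in F\big].
$$
\end{lem}

\begin{proof}
Let $k<n$. By \eqref{max}, $\widetilde\PP(X_t\in F,|\cC_K|=k)$ is at most the expected number, on $\{X_t\in F\}$, of $K$-admissible sets of $k$ jumps in which no gap $I$ contains a jump of size greater than $K|I|$. This expectation is an integral of \eqref{LS}, written for $\widetilde J$ and $R_l=K(t_{l+1}-t_l)$, over the $K$-admissible configurations of times and jumps.

We apply Corollary \ref{C:leaf} to each of the $k+1$ truncated kernels, and we use $\widetilde J\leq\Lambda^2J$. The integrand is then bounded by $(C_1K^M)^{k+1}$ times the expression \eqref{LS} for $J$ with all $R_l=\infty$. Therefore
$$
 \widetilde\PP\big(X_t\in F,\ |\cC_K|=k\big)\leq(C_1K^M)^{k+1}\,\EE[Y_k;\,X_t\in F],
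$$
where $Y_k$ is the number of all $K$-admissible sets of $k$ jumps. Each of them is a subset of $\cC_K$, so $\sum_kY_k\leq2^{|\cC_K|}$.
\end{proof}

The following proposition uses the group structure only through \eqref{tail} and Corollary \ref{C:leaf}.

\begin{prop}\label{P:sets}
There exists $C_2$ such that for $0<\eps\leq1$ and $F\subset\Gamma$,
$$
 \widetilde\PP(X_t\in F)\leq B_\eps\,\PP(X_t\in F)^{1-\eps},\qquad B_\eps=\exp\big(e^{C_2/\eps}\big).
$$
\end{prop}

\begin{proof}
We may assume that $F$ is not empty. Then $\pi=\PP(X_t\in F)$ is positive. Let $r\geq2$ and $n\geq1$ be integers, and put
$$
 K=2^{r+1}C_0C_1,\qquad K_j=K^{2^j},\qquad n_j=2^{r-j}n,\qquad j=1,\dots,r.
$$
The number $\theta=K_j^{n_j}=K^{2^rn}$ does not depend on $j$.

An initial segment of an admissible sequence is admissible. Hence Lemma \ref{L:tree} gives $\PP(|\cC_K|\geq k)\leq(C_0/K)^k\leq2^{-(r+1)k}$, and so $\EE\,2^{r|\cC_K|}\leq2$. Since $\cC_{K_j}\subset\cC_K$ and $C_1\leq K_j$, Lemma \ref{L:transfer} and H\"older's inequality yield
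\begin{equation}\label{few}
 \widetilde\PP\big(X_t\in F,\ |\cC_{K_j}|<n_j\big)\leq2\,\theta^{M+1}\pi^{1-1/r},\qquad j=1,\dots,r .
\end{equation}

Now suppose that $|\cC_{K_j}|\geq n_j$ for every $j$. We take the first $n_r$ terms of an admissible enumeration of $\cC_{K_r}$. Next we append, in order, the unused terms of an admissible enumeration of $\cC_{K_{r-1}}$, until there are $n_{r-1}$ terms. We continue in this way down to $\cC_{K_1}$. When a jump is appended, all its predecessors in the relevant enumeration have already been selected. The resulting sequence is therefore admissible. It has $n_1$ terms, and the threshold $K_j$ occurs in it $n_j-n_{j+1}\geq n_j/2$ times, where $n_{r+1}=0$. By Lemma \ref{L:tree} and the inequality $C_0r\leq K$,
\begin{equation}\label{many}
 \widetilde\PP\big(|\cC_{K_j}|\geq n_j\text{ for all }j\big)\leq K^{n_1}\theta^{-r/2}=\theta^{-(r-1)/2}.
\end{equation}
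Combining \eqref{few} and \eqref{many}, we obtain
$$
 \widetilde\PP(X_t\in F)\leq\theta^{-(r-1)/2}+2r\,\theta^{M+1}\pi^{1-1/r}.
$$
We choose the least $n\geq1$ for which $\theta\geq\pi^{-2/(r-1)}$. Then $\theta\leq K^{2^r}\pi^{-2/(r-1)}$, and so
$$
 \widetilde\PP(X_t\in F)\leq\big(1+2rK^{(M+1)2^r}\big)\,\pi^{1-(4M+5)/r}.
$$
The factor in parentheses is at most $\exp(e^{Cr})$. It remains to take $r=\lceil(4M+5)/\eps\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By symmetry it suffices to bound $\widetilde p/p$ from above. Let $0<\eps<1/4$, $s=t/2$ and $\rho_x(z)=\widetilde p(s,x,z)/p(s,x,z)$. We apply Proposition \ref{P:sets} at time $s$ to the set $F=\{\rho_x>\lambda\}$, where $\lambda>0$. This gives $\lambda\PP^x(X_s\in F)\leq B_\eps\PP^x(X_s\in F)^{1-\eps}$, that is,
$$
 \PP^x(\rho_x(X_s)>\lambda)\leq(B_\eps/\lambda)^{1/\eps}.
$$
Consequently, $\sum_zp(s,x,z)\rho_x(z)^{1/(2\eps)}\leq2B_\eps^{1/(2\eps)}$. By Lemma \ref{L:upper} and the Cauchy--Schwarz inequality,
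$$
 \sum_zp(s,x,z)p(s,y,z)\big(\rho_x(z)\rho_y(z)\big)^{1/(4\eps)}\leq Ct^{-D}B_\eps^{1/(2\eps)} .
$$
The Chapman--Kolmogorov equation and H\"older's inequality now yield
$$
 \widetilde p(t,x,y)=\sum_zp(s,x,z)p(s,y,z)\rho_x(z)\rho_y(z)\leq CB_\eps^2\,t^{-4D\eps}\,p(t,x,y)^{1-4\eps}.
$$

If $x=y$ and $t<1$, then both kernels lie between $c$ and $1$, and there is nothing to prove. In all other cases $\max\{1,t,\|x^{-1}y\|\}\leq\varrho t$, and Lemma \ref{L:poly} gives
$$
 \log\frac{\widetilde p(t,x,y)}{p(t,x,y)}\leq C+2e^{C_2/\eps}+4M\eps\log\varrho .
$$
For large $\varrho$ we take $\eps=2C_2/\log\log\varrho$, so that $e^{C_2/\eps}=\sqrt{\log\varrho}$. For bounded $\varrho$ we take $\eps=1/5$. This proves \eqref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Green}]
By \eqref{shift}, $G(x,y)$ is comparable to $\int_1^\infty p(t,x,y)\,dt$, and the same is true for $\widetilde G$. The function $\log\varrho/\log\log\varrho$ increases on $[16,\infty)$. Hence it suffices to apply \eqref{main} for $t\geq1$ and to integrate.
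\end{proof}

\section{Green functions}\label{S:green}

In this section we prove Theorem \ref{T2}. Constants may now depend on $\kappa$ as well. Let $H=\Z^m\times\bigwedge^2\Z^m$ with the multiplication
$$
 (v,z)(v',z')=(v+v',\,z+z'+v\wedge v').
$$
There is a homomorphism $\Gamma\to H$ which sends $s_i$ to $(\mathbf e_i,0)$. Each inequality that we wish to disprove would pass to the image by summation over the fibres. Therefore we work on $H$, and we keep the notation $s_i$, $\mu$, $\widetilde\mu$ for the images. We write $v(h)=(v_1(h),\dots,v_m(h))$ for the first component of $h\in H$. Note that
\begin{equation}\label{comm}
 s_j^uh=hs_j^u\cdot\big(0,\,2u\,\mathbf e_j\wedge v(h)\big),\qquad u\in\Z .
\end{equation}

Let $\nu$ be either $\mu$ or $\widetilde\mu$. Thus $\nu=\sum_i\kappa_i\sum_nf_i(n)\delta_{s_i^n}$, where $\kappa_1\in\{1,\kappa\}$ and $\kappa_i=1$ for $i\geq2$. Let $P_t$ be the law at time $t$ of the corresponding walk started at $e$, and put
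$$
 G_\lambda=\int_0^\infty e^{-\lambda t}P_t\,dt=\sum_{n\geq0}(\lambda+|\nu|)^{-n-1}\nu^{*n}.
$$
Throughout the section we assume that $\lambda>0$, or that $\lambda=0$ and $\beta>2$.

The coordinates $v_i(X_t)$ are independent symmetric walks on $\Z$. By \cite[Theorem 1.1]{BL}, averaged over a Poisson number of steps, their kernels satisfy
\begin{equation}\label{1D}
 p_i(t,n)\leq p_i(t,0)\leq Ct^{-1/\alpha_i},\qquad p_i(t,n)\leq Ct|n|^{-1-\alpha_i}.
\end{equation}
We shall need the subgroups
$$
 W=\{h:v_3(h)=\dots=v_m(h)=0\},\qquad H_i=\{h:v(h)\in\Z\mathbf e_i\},\quad i=1,2,
$$
and the quantity
$$
 \gamma(\lambda)=G_\lambda(W)=\int_0^\infty e^{-\lambda t}\prod_{l=3}^mp_l(t,0)\,dt .
$$
This quantity is the same for $\mu$ and $\widetilde\mu$. By \eqref{1D}, the last integral converges at $\lambda=0$ as soon as $\beta>1$.

\begin{lem}\label{L:peel1}
Let $\{i,j\}=\{1,2\}$, and let $\eta$ be a finite measure on $H_i$. There exists a measure $\eta'$ on $H_j$ with $|\eta'|=\kappa_j\gamma(\lambda)|\eta|$ such that for every $g\in H$,
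$$
 \lim_{u\to\infty}u^{1+\alpha_j}\,(G_\lambda*\eta)\big(gs_j^u\langle s_i\rangle\big)=(G_\lambda*\eta')\big(g\langle s_j\rangle\big).
$$
\end{lem}

\begin{proof}
Define $T:W\to H_j$ by $T(h)=hs_i^{-v_i(h)}$, and put $\eta'=\kappa_jT_*\big((\one_WG_\lambda)*\eta\big)$. This measure has the required mass. Let $u>2|v_j(g)|$.

We first fix $n\geq1$ and consider steps $y_1,\dots,y_n$ and a point $h\in H_i$ such that
\begin{equation}\label{rel}
 y_1\cdots y_nh\in gs_j^u\langle s_i\rangle .
\end{equation}
Then $\sum_lv_j(y_l)=u+v_j(g)$. Let $l$ be the first index at which $|v_j(y_l)|$ is maximal, and put $x=y_1\cdots y_{l-1}$ and $x'=y_{l+1}\cdots y_n$. We have
$$
 y_l=s_j^{u+k},\qquad k=v_j(g)-v_j(xx'),\qquad|u+k|\geq u/(2n).
$$
Thus $y_l$ is determined by the other steps, and $u^{1+\alpha_j}\nu(y_l)\leq\kappa_j(2n)^{1+\alpha_j}$. If the other steps are fixed and $u\to\infty$, then the maximality condition is eventually satisfied, and $u^{1+\alpha_j}\nu(y_l)\to\kappa_j$.

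Comparing the coordinates $v_i$, we see that \eqref{rel} is equivalent to
$$
 xs_j^{u+k}h_*=gs_j^u,\qquad h_*=x'hs_i^{-\tau},\qquad\tau=v_i(xx'h)-v_i(g).
$$
By \eqref{comm}, this means that $xs_j^kh_*\cdot(0,2u\,\mathbf e_j\wedge v(h_*))=g$. If $h_*\notin H_j$, then this holds for at most one $u$. If $h_*\in H_j$, then $x'\in W$ and $h_*=T(x'h)$, and the equation becomes $xT(x'h)s_j^k=g$. Conversely, suppose that $x'\in W$ and $xT(x'h)\in g\langle s_j\rangle$. A comparison of $v_i$ and $v_j$ then shows that $h_*=T(x'h)$ and $xh_*s_j^k=g$.

Hence, for fixed $x,x',h$ and all large $u$, relation \eqref{rel} holds if and only if $x'\in W$ and $xT(x'h)\in g\langle s_j\rangle$. By dominated convergence,
\begin{equation}\label{fixedn}
 u^{1+\alpha_j}(\nu^{*n}*\eta)\big(gs_j^u\langle s_i\rangle\big)\longrightarrow
 \kappa_j\sum_{l=1}^n\Big(\nu^{*(l-1)}*T_*\big((\one_W\nu^{*(n-l)})*\eta\big)\Big)\big(g\langle s_j\rangle\big).
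\end{equation}
For $n=0$ the left-hand side vanishes.

The left-hand side of \eqref{fixedn} is at most $Cn^{2+\alpha_j}|\nu|^{n-1}|\eta|$. Therefore we may sum \eqref{fixedn} with the Poisson weights $e^{-t|\nu|}t^n/n!$ and pass to the limit for each fixed $t$. Furthermore, \eqref{1D} gives
$$
 u^{1+\alpha_j}(P_t*\eta)\big(gs_j^u\langle s_i\rangle\big)\leq C|\eta|\,t\,(1\wedge t^{-\beta}).
$$
By our assumption on $\lambda$, this bound is integrable against $e^{-\lambda t}dt$. Thus we may sum \eqref{fixedn} with the weights $(\lambda+|\nu|)^{-n-1}$, and the assertion follows.
\end{proof}

From now on $G_\lambda$ corresponds to $\mu$, and $\widetilde G_\lambda$ corresponds to $\widetilde\mu$.

\begin{prop}\label{P:invariant}
Suppose that $\lambda,\lambda'>0$, or that $\lambda=\lambda'=0$ and $\beta>2$. If $\widetilde G_{\lambda'}\leq C'G_\lambda$ on $H$ for some constant $C'$, then $\kappa\gamma(\lambda')^2\leq\gamma(\lambda)^2$.
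\end{prop}

\begin{proof}
Fix $k\geq1$ and $\zeta\in H$ with $v(\zeta)=0$. We apply the assumed inequality to the coset
$$
 \zeta\,s_2^{u_{2k}}s_1^{u_{2k-1}}\cdots s_2^{u_2}s_1^{u_1}\langle s_2\rangle
$$
and multiply it by $\prod_{l=1}^ku_{2l-1}^{1+\alpha_1}u_{2l}^{1+\alpha_2}$. Then we let $u_1\to\infty$, next $u_2\to\infty$, and so on. Starting from $\eta=\delta_e$, we use Lemma \ref{L:peel1} at each step. We obtain
$$
 (\widetilde G_{\lambda'}*\widetilde\eta_k)(\zeta\langle s_2\rangle)\leq C'(G_\lambda*\eta_k)(\zeta\langle s_2\rangle).
$$
Here $\widetilde\eta_k$ and $\eta_k$ are measures on $H_2$ which do not depend on $\zeta$. Their masses are $(\kappa\gamma(\lambda')^2)^k$ and $\gamma(\lambda)^{2k}$, respectively. The cosets $\zeta\langle s_2\rangle$ form a partition of the subgroup $H_2$. Summing over $\zeta$, we get
$$
 \big(\kappa\gamma(\lambda')^2\big)^k\,\widetilde G_{\lambda'}(H_2)\leq C'\gamma(\lambda)^{2k}\,G_\lambda(H_2).
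$$
Since $\widetilde G_{\lambda'}(H_2)>0$ and $G_\lambda(H_2)\leq\gamma(\lambda)<\infty$, it remains to let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Part (2) follows from Proposition \ref{P:invariant} with $\lambda=\lambda'=0$.

To prove (1), we use $\gamma(0)<\infty$ and monotone convergence to choose $\delta>0$ such that $\kappa\gamma(2\delta)^2>\gamma(0)^2$. Suppose that the supremum in (1) is finite for some $A$. By \eqref{shift}, we then have
$$
 \widetilde p(t,e,g)\leq C'e^{\delta t}\int_0^{At+1}p(s,e,g)\,ds,\qquad t\geq1,\quad g\in\Gamma .
$$
This inequality passes to $H$. We multiply it by $e^{-2\delta t}$ and integrate over $t\geq1$. The times $t\leq1$ are controlled by \eqref{shift}, so Fubini's theorem gives $\widetilde G_{2\delta}\leq C''G_{\delta/A}$. By Proposition \ref{P:invariant},
$$
 \kappa\gamma(2\delta)^2\leq\gamma(\delta/A)^2\leq\gamma(0)^2,
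$$
which contradicts the choice of $\delta$.
\end{proof}

\section{Convolution powers}\label{S:powers}

Here we assume that $\Gamma$ is not virtually abelian. Its quotient by the finite torsion subgroup is then non-abelian. By Malcev's theorem \cite[Chapter II]{Rag}, this quotient is a lattice in a simply connected nilpotent Lie group with a non-abelian Lie algebra $\mathfrak n$. We divide $\mathfrak n$ by a hyperplane of $[\mathfrak n,\mathfrak n]$ containing $[\mathfrak n,[\mathfrak n,\mathfrak n]]$. This gives a homomorphism with non-abelian image from $\Gamma$ to the group $H=\R^d\times\R$ with the multiplication
$$
 (v,z)(v',z')=(v+v',\,z+z'+\omega(v,v')),
$$
where $\omega$ is an alternating bilinear form. As before, we may work with the images of $s_i$ and $\mu$ in $H$.

For $g=(v(g),z(g))\in H$ and $\tau\in\R$, we put $g^\tau=(\tau v(g),\tau z(g))$ and $g^{\R}=\{g^\tau:\tau\in\R\}$. For $c\in H$, the map $\ell_c(g)=\omega(v(c),v(g))$ is a homomorphism from $H$ to $\R$, and
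\begin{equation}\label{conj}
 gcg^{-1}=c\cdot(0,-2\ell_c(g)).
\end{equation}
We call a finite discrete measure \emph{$c$-flat} if $\ell_c$ takes only finitely many values on its atoms.

Among the generators which do not commute with all the others, let $a$ be one with the least exponent. Among the generators which do not commute with $a$, let $b$ be one with the least exponent. Let $(c,c')$ be either $(a,b)$ or $(b,a)$, and let $\alpha'$ be the exponent of $c'$. Then $\ell_c(c')\neq0$, and
\begin{equation}\label{minimal}
 \alpha_i\geq\alpha'\quad\text{whenever}\quad\ell_c(s_i)\neq0 .
\end{equation}

\begin{lem}\label{L:peel2}
Let $n\geq1$, and let $\eta$ be $c$-flat. There exists a $c'$-flat measure $\eta'$ such that for every $g\in H$,
$$
 \limsup_{\mathbb N\ni u\to\infty}u^{1+\alpha'}(\mu^{*n}*\eta)\big(g\,{c'}^u\,c^{\R}\big)\leq(\mu^{*(n-1)}*\eta')\big(g\,{c'}^{\R}\big).
$$
\end{lem}

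\begin{proof}
Let $y_1,\dots,y_n$ be steps, and let $h$ be an atom of $\eta$ such that $y_1\cdots y_nh\in g{c'}^uc^{\R}$. Then
$$
 \sum_{l=1}^n\ell_c(y_l)=u\,\ell_c(c')+\ell_c(g)-\ell_c(h).
$$
Let $u$ be large, in a way which depends on $g$ but not on $h$. Then some step has the form $y_l=s_i^k$ with $\ell_c(s_i)\neq0$ and $|k|\geq u/C(n)$. The integer $k$ is determined by $i$, $h$ and the other steps. By \eqref{minimal}, $f_i(k)\leq C(n)u^{-1-\alpha'}$.

By Fatou's lemma for finite measures, the upper limit in question is therefore at most
$$
 C(n)\sum_{l=1}^n\ \sum_{i:\,\ell_c(s_i)\neq0}\big(\mu^{*(l-1)}\otimes(\mu^{*(n-l)}*\eta)\big)(E_i).
$$
Here $E_i$ is the set of pairs $(x,w)$ for which the equation
\begin{equation}\label{poly}
 x\,s_i^k\,w=g\,{c'}^u\,c^\tau
\end{equation}
has a solution $(k,\tau)\in\R^2$ for infinitely many $u$.

Let $(x,w)\in E_i$. Applying $\ell_c$ and $\ell_{c'}$ to \eqref{poly}, we find that
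$$
 k=\lambda u+k_0,\qquad\tau=\lambda'u+\tau_0,\qquad\lambda=\ell_c(c')/\ell_c(s_i)\neq0,
$$
where $k_0$, $\lambda'$ and $\tau_0$ do not depend on $u$. With these values both sides of \eqref{poly} are polynomials in $u$, so they agree for all real $u$. The central coordinate of the left-hand side is affine in $u$. On the right-hand side, the coefficient of $u^2$ is $\lambda'\ell_{c'}(c)$. Hence $\lambda'=0$.

Put $w'=wc^{-\tau_0}$. For $u=0$, equation \eqref{poly} gives $g=xs_i^{k_0}w'$. Therefore
$$
 s_i^{\lambda u}w'=w'{c'}^u,\qquad u\in\R .
$$
Taking $u=k_0/\lambda$, we get $xw'\in g{c'}^{\R}$. Taking $u=1$ and using \eqref{conj}, we get
$$
 \ell_{c'}(w')=\tfrac12\big(z(c')-\lambda z(s_i)\big).
$$
This number depends only on $i$. Since $\ell_{c'}(c)\neq0$, the coset $wc^{\R}$ contains exactly one element at which $\ell_{c'}$ has this value. We call it $T_i(w)$. The map $T_i$ does not depend on $g$, and
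$$
 E_i\subset\{(x,w):xT_i(w)\in g{c'}^{\R}\}.
$$
Finally, $\mu(e)\geq1$, so $\mu^{*(l-1)}\leq\mu^{*(n-1)}$. The lemma thus holds with
$$
 \eta'=C(n)\sum_{l=1}^n\ \sum_{i:\,\ell_c(s_i)\neq0}(T_i)_*(\mu^{*(n-l)}*\eta).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $c_j=a$ for odd $j$ and $c_j=b$ for even $j$, and let $\beta_j$ be the exponent of $c_j$. Put
$$
 g=c_{n+1}^{u_{n+1}}c_n^{u_n}\cdots c_1^{u_1},\qquad u_1,\dots,u_{n+1}\in\mathbb N .
$$
We have $\mu^{*n}(g)\leq(\mu^{*n}*\delta_e)(gc_0^{\R})$. Applying Lemma \ref{L:peel2} $n$ times, we find a $c_n$-flat measure $\eta$ such that
$$
 \limsup_{u_n\to\infty}\cdots\limsup_{u_1\to\infty}\ \mu^{*n}(g)\prod_{j=1}^nu_j^{1+\beta_j}\leq\eta\big(c_{n+1}^{u_{n+1}}c_n^{\R}\big).
$$
On the last coset, $\ell_{c_n}$ equals $u_{n+1}\ell_{c_n}(c_{n+1})$. Hence the right-hand side vanishes if $u_{n+1}$ is fixed and sufficiently large. On the other hand,
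$$
 \mu^{*(n+1)}(g)\geq\prod_{j=1}^{n+1}(1+u_j)^{-1-\beta_j},
$$
so the same iterated limit for $\mu^{*(n+1)}$ is positive. Thus no inequality $\mu^{*(n+1)}\leq C'\mu^{*n}$ can hold on $H$, and consequently none can hold on $\Gamma$.

Now suppose that $p(t,e,\cdot)\leq C'p(s,e,\cdot)$ for some $t>s$. Since $p(t,e,\cdot)=e^{-t|\mu|}\sum_kt^k\mu^{*k}/k!$, we have
$$
 \sum_{k\geq0}\frac{t^k-C''s^k}{k!}\,\mu^{*k}\leq0
$$
for some constant $C''$. Choose $n\geq1$ so that the coefficients are positive for all $k>n$. Then $\mu^{*(n+1)}$ is bounded by a multiple of $\sum_{k\leq n}\mu^{*k}$, and hence by a multiple of $\mu^{*n}$. This contradicts the first part of the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} D.~G. Aronson. Non-negative solutions of linear parabolic equations. \emph{Ann. Scuola Norm. Sup. Pisa (3)}, 22:607--694, 1968.

\bibitem{BL} R.~F. Bass and D.~A. Levin. Transition probabilities for symmetric jump processes. \emph{Trans. Amer. Math. Soc.}, 354:2933--2953, 2002.

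\bibitem{CKS} E.~A. Carlen, S.~Kusuoka, and D.~W. Stroock. Upper bounds for symmetric Markov transition functions. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 23(2, suppl.):245--287, 1987.

\bibitem{CK} Z.-Q. Chen and T.~Kumagai. Heat kernel estimates for stable-like processes on $d$-sets. \emph{Stochastic Process. Appl.}, 108:27--62, 2003.

\bibitem{CKSWZ1} Z.-Q. Chen, T.~Kumagai, L.~Saloff-Coste, J.~Wang, and T.~Zheng. Long range random walks and associated geometries on groups of polynomial growth. \emph{Ann. Inst. Fourier}, 72:1249--1304, 2022. arXiv:1807.00354.

\bibitem{CKSWZ2} Z.-Q. Chen, T.~Kumagai, L.~Saloff-Coste, J.~Wang, and T.~Zheng. \emph{Limit Theorems for Some Long Range Random Walks on Torsion Free Nilpotent Groups}. Springer, 2023. arXiv:2207.11371.

\bibitem{CKW} Z.-Q. Chen, T.~Kumagai, and J.~Wang. Stability of heat kernel estimates for symmetric non-local Dirichlet forms. \emph{Mem. Amer. Math. Soc.}, 271(1330), 2021.

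\bibitem{FKZ} S.~Foss, D.~Korshunov, and S.~Zachary. \emph{An Introduction to Heavy-Tailed and Subexponential Distributions}. Springer, second edition, 2013.

\bibitem{HSC} W.~Hebisch and L.~Saloff-Coste. Gaussian estimates for Markov chains and random walks on groups. \emph{Ann. Probab.}, 21:673--709, 1993.

\bibitem{KS} K.~Kaleta and P.~Sztonyk. Small-time sharp bounds for kernels of convolution semigroups. \emph{J. Anal. Math.}, 132:355--394, 2017.

\bibitem{KKK} M.~Kassmann, K.-Y. Kim, and T.~Kumagai. Heat kernel bounds for nonlocal operators with singular kernels. \emph{J. Math. Pures Appl.}, 164:1--26, 2022. arXiv:1910.04242.

\bibitem{Mey} P.-A. Meyer. Renaissance, recollements, m\'elanges, ralentissement de processus de Markov. \emph{Ann. Inst. Fourier}, 25:465--497, 1975.

\bibitem{MSC} M.~Murugan and L.~Saloff-Coste. Transition probability estimates for long range random walks. \emph{New York J. Math.}, 21:723--757, 2015.

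\bibitem{Nash} J.~Nash. Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.}, 80:931--954, 1958.

\bibitem{PSC} Ch.~Pittet and L.~Saloff-Coste. On the stability of the behavior of random walks on groups. \emph{J. Geom. Anal.}, 10:713--737, 2000.

\bibitem{Rag} M.~S. Raghunathan. \emph{Discrete Subgroups of Lie Groups}. Springer, 1972.

\bibitem{SCZh1} L.~Saloff-Coste and R.~Zhang. Examples of stable-like random walks on groups of polynomial growth. arXiv:2509.00970, 2025.

\bibitem{SCZh2} L.~Saloff-Coste and R.~Zhang. Comparison of Dirichlet forms for stable-like random walks on groups of polynomial volume growth. arXiv:2608.00811, 2026.

\bibitem{SZ} L.~Saloff-Coste and T.~Zheng. Random walks on nilpotent groups driven by measures supported on powers of generators. \emph{Groups Geom. Dyn.}, 9:1047--1129, 2015.

\bibitem{Xu} F.~Xu. A class of singular symmetric Markov processes. \emph{Potential Anal.}, 38:207--232, 2013.

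\end{thebibliography}

\end{document}
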